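# The expected number of real zeros from two exact identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the Kac–Edelman–Kostlan formula and of the asymptotics $E_n=\frac2\pi\log n+C_1+\frac{2}{\pi n}+O(n^{-2})$. The formula comes from applying the substitution rule to the ratio of two independent copies of the random function. The asymptotics come from composing two power series with nonnegative coefficients, with no error estimates. This also gives a convergent series for $E_n$, valid in every degree.

## 1. Introduction

### The theorems

The main result of Edelman and Kostlan [EK] is that the expected number of real zeros equals the length of a spherical curve divided by $\pi$. We prove it in their general form [EK, Theorem 3.1], which contains Kac's formula [EK, Theorem 2.1]. We also prove the expansion with which their paper opens [EK, Theorem 2.2]. Their later extensions, such as systems of equations and nonzero means, are not treated here.

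Let $J\subset\mathbb R$ be open and let $v:J\to\mathbb R^{n+1}$ be differentiable. The derivative need not be continuous or locally integrable. Let $\xi$ be a centered Gaussian vector with covariance matrix $\Sigma$, possibly singular. Put

$$K(x,y)=v(x)^T\Sigma\,v(y),\qquad \gamma(t)=\frac{\Sigma^{1/2}v(t)}{\|\Sigma^{1/2}v(t)\|}.$$

We assume $K(t,t)>0$ on $J$, which is exactly the condition for $\gamma$ to be defined.

**Theorem 1.** *For every Lebesgue measurable $I\subset J$,*

$$\mathbb E\,\#\{t\in I:\xi\cdot v(t)=0\}=\frac1\pi\int_I\|\gamma'(t)\|\,dt=\frac1\pi\int_I\sqrt{\partial_x\partial_y\log K(x,y)\big|_{x=y=t}}\;dt, \tag{1}$$

*where the value $+\infty$ is allowed. In particular, a polynomial of degree $n$ with independent standard normal coefficients has expected number of real zeros*

$$E_n=\frac1\pi\int_{-\infty}^{\infty}\sqrt{\frac1{(1-t^2)^2}-\frac{(n+1)^2t^{2n}}{(1-t^{2n+2})^2}}\;dt. \tag{2}$$

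The constant in [EK, Theorem 2.2] is

$$C_1=\frac2\pi\left(\log2+\int_0^\infty\Big(\sqrt{\frac1{x^2}-\frac1{\sinh^2x}}-\frac1{1+x}\Big)dx\right)=0.6257358\ldots$$

**Theorem 2.** *There are constants $c_k>0$ with $\sum_{k\ge1}c_k=C_1$ such that, for every $n\ge0$,*

$$E_n=\frac2\pi\log(n+1)+C_1-\sum_{k\ge1}\frac{c_k}{(n+1)^{2k}}. \tag{3}$$

The last sum lies between $0$ and $C_1/(n+1)^2$. Since $\log(n+1)=\log n+1/n+O(n^{-2})$, we recover [EK, Theorem 2.2]:

$$E_n=\frac2\pi\log n+C_1+\frac2{\pi n}+O(n^{-2}).$$

### Previous proofs

Formula (2) is due to Kac [K]. There are three standard routes to (1) and (2).

1. **Smoothing.** Write the number of zeros of $f$ as $\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int\mathbf 1_{|f|<\varepsilon}|f'|$, after excluding degenerate zeros. Then justify exchanging the limit with the expectation. This is Kac's method; see [N] for a modern account.

2. **Sign changes.** This is the simplest proof I know in the literature. It is the rigorous form of the Buffon needle argument in [EK], and the method of Itô [I] and Ylvisaker [Y]. One computes the probability of a sign change between two points and excludes zeros without a sign change. One then refines partitions under the expectation, identifies the limiting polygon length with $\int\|\gamma'\|$, and passes from intervals to measurable sets. The last two steps need extra care when $v$ is only differentiable.

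3. **Averaging over levels.** The substitution rule counts the solutions of $f=y$ for almost every $y$; see [GH]. To reach $y=0$ one adds a continuity argument, or treats one coefficient as the level and computes a conditional Gaussian integral.

For the asymptotics, the best previous result I know is Wilkins's complete asymptotic expansion [W],

$$E_n\sim\frac2\pi\log(n+1)+\sum_{p\ge0}A_p(n+1)^{-p},\qquad A_0=C_1,\quad A_1=A_3=A_5=0.$$

The constant $C_1$ goes back to Jamrom and Wang; see the erratum to [EK]. Wilkins's method, for which I rely on the account and extension in [AY], cuts the integral at a point depending on $n$. It then expands the integrand and bounds the remainders uniformly in a sequence of lemmas. The derivation in [EK] is shorter, but it integrates a pointwise $O(n^{-2})$ remainder over $(0,\infty)$ without supplying a bound that permits this.

### What is new

**For Theorem 1,** we average over the equations $f\cos\alpha=g\sin\alpha$, where $g$ is an independent copy of $f$. Unlike the equations $f=y$, these all have the same law, so the average is already the answer. The zero count is never approximated, no limit is exchanged with an expectation, and tangential zeros need no separate probabilistic argument. Arbitrary Borel sets are handled directly. The sign-change proof is also short for polynomials, so the gain there is in steps removed more than in lines saved.

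**For Theorem 2,** one identity between nonnegative terms replaces the cutoff, the Taylor remainders and all the estimates. It also shows that Wilkins's series converges to $E_n$ for every $n$, that all odd $A_p$ vanish, and that all even $A_p$ with $p\ge2$ are negative. Convergence is mentioned in passing in [LN], but I know of no earlier proof of it or of this sign pattern.

**Credit for ingredients.** The phase of a pair of Gaussian processes was studied by Rice [R]. Identity (5) below is related to Fáry's averaging over plane projections (see [S, §4]). It is also related to the case $k=2$ of [EK, Lemma 6.1], which is deduced there from integral geometry. We compute it directly and argue in the opposite direction. The substitution rule with multiplicities is classical, and our proof of it in Section 4 uses the standard decomposition (compare [F, §3.2]). Rescaling by the degree near $t=1$ is used in both [W] and [EK]. No result from these sources is assumed.

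## 2. Proof of Theorem 1

Let $a,b$ be independent standard Gaussian vectors in $\mathbb R^{n+1}$, and set

$$X(t)=a\cdot\gamma(t),\qquad Y(t)=b\cdot\gamma(t),\qquad Z(a)=\#\{t\in I:a\cdot\gamma(t)=0\}.$$

Since $\xi$ has the law of $\Sigma^{1/2}a$, the left side of (1) is $\mathbb EZ(a)$. We use two elementary facts.

**(F1) Substitution.** If $h$ is a real differentiable function on an open set $U\subset\mathbb R$ and $A\subset U$ is Borel, then

$$\int_{\mathbb R}\#\{t\in A:h(t)=y\}\,dy=\int_A|h'(t)|\,dt.$$

**(F2)** Almost surely, $X$ and $Y$ have no common zero.

For polynomials both facts are immediate. We need (F1) only for the arctangent of a rational function, where it is ordinary substitution on finitely many intervals of monotonicity. For (F2), $X$ almost surely has finitely many zeros, and given $a$, the value of $Y$ at each of them is standard normal. Section 4 proves both facts in general.

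**The length formula.** Let $I$ be Borel. On the open set $U=\{t\in J:Y(t)\ne0\}$ put $\theta=\arctan(X/Y)$. By (F2), almost surely, for every $|\alpha|<\pi/2$ the solutions of $\theta(t)=\alpha$ are exactly the zeros of $X\cos\alpha-Y\sin\alpha$. So (F1) gives

$$\int_{-\pi/2}^{\pi/2}Z(a\cos\alpha-b\sin\alpha)\,d\alpha=\int_{I\cap U}|\theta'(t)|\,dt. \tag{4}$$

Each vector $a\cos\alpha-b\sin\alpha$ is standard Gaussian. By Tonelli's theorem, the left side has expectation $\pi\,\mathbb EZ(a)$.

For the right side, fix $t$. Almost surely $t\in U$, and

$$\theta'=\frac{X'Y-XY'}{R^2},\qquad R=\sqrt{X^2+Y^2}.$$

Since $\|\gamma\|=1$, we have $\gamma\cdot\gamma'=0$. Hence $X,Y,X',Y'$ are independent centered normals with standard deviations $1,1,\|\gamma'\|,\|\gamma'\|$. Given $(X,Y)$, the variable $\theta'$ is therefore centered normal with standard deviation $\|\gamma'\|/R$. As $R$ has density $re^{-r^2/2}$,

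$$\mathbb E|\theta'(t)|=\sqrt{\frac2\pi}\,\|\gamma'(t)\|\int_0^\infty e^{-r^2/2}\,dr=\|\gamma'(t)\|. \tag{5}$$

Taking expectations in (4) gives $\pi\,\mathbb EZ(a)=\int_I\|\gamma'\|$.

**The explicit forms.** Near the diagonal, $\log K(x,y)$ differs from $\log(\gamma(x)\cdot\gamma(y))$ by a function of $x$ plus a function of $y$. Since $\gamma\cdot\gamma=1$ and $\gamma\cdot\gamma'=0$, its mixed derivative at $(t,t)$ is $\|\gamma'(t)\|^2$. This proves (1).

For Kac's polynomial, $K(x,y)=(1-(xy)^{n+1})/(1-xy)$. Formula (2) follows from

$$\partial_x\partial_y\log|1-(xy)^m|=-\frac{m^2(xy)^{m-1}}{(1-(xy)^m)^2},$$

used with $m=n+1$ and $m=1$. ∎

*Measurability.* For Borel $I$, the set $\{a:Z(a)\ge k\}$ is the projection of the Borel set of tuples $(a,t_1,\dots,t_k)$ in which $t_1<\dots<t_k$ are zeros in $I$. Projections of Borel sets are Lebesgue measurable. The same holds jointly in $(a,b,\alpha)$, so Tonelli's theorem applies. A Lebesgue measurable $I$ differs from a Borel set only within a Borel null set, which by (1) almost surely contains no zero.

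## 3. Proof of Theorem 2

Put $N=n+1$. The measure being integrated in (2) is invariant under $t\mapsto-t$ and $t\mapsto1/t$, so the integral is four times the integral over $(0,1)$. Substituting $t=e^{-x/N}$ gives

$$E_n=\frac2\pi\int_0^\infty\sqrt{B^2-S^2}\,dx,\qquad B=\frac1{N\sinh(x/N)},\quad S=\frac1{\sinh x}.$$

For $x>0$ and $0\le z\le1$, consider the two power series

$$H(z)=\frac{1-\sqrt{1-z^2}}{z}=\frac z2+\frac{z^3}8+\frac{z^5}{16}+\cdots,\qquad G_x(z)=\frac1{\sinh x}\sum_{k\ge0}\frac{x^{2k+1}}{(2k+1)!}\,z^k.$$

Each has nonnegative coefficients with sum $1$. For $H$ this follows from the binomial series and $H(1)=1$. The composition therefore has the same property:

$$H(G_x(z))=\sum_{k\ge0}p_k(x)z^k,\qquad\sum_{k\ge0}p_k(x)=1.$$

The term $G_x/2$ shows that every $p_k(x)$ is positive. The $p_k$ do not depend on $N$.

Since $G_x(N^{-2})=S/B$, we have the identity

$$\sqrt{B^2-S^2}=B-S\,H(S/B)=(B-S)+\sum_{k\ge1}S\,p_k(x)\,(1-N^{-2k}). \tag{6}$$

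All terms on the right are nonnegative, so we may integrate term by term. The first term gives

$$\int_0^\infty(B-S)\,dx=\left[\log\frac{\tanh(x/2N)}{\tanh(x/2)}\right]_0^\infty=\log N.$$

Hence

$$E_n=\frac2\pi\log N+\sum_{k\ge1}c_k\,(1-N^{-2k}),\qquad c_k=\frac2\pi\int_0^\infty\frac{p_k(x)}{\sinh x}\,dx>0.$$

A linear polynomial has one real zero, so the case $n=1$ gives $\frac34\sum c_k\le1$. Thus $\sum c_k$ is finite, and (3) holds with $\sum c_k$ in place of $C_1$.

It remains to identify this sum. Since $p_0(x)=H(xS)$,

$$\sum_{k\ge1}c_k=\frac2\pi\int_0^\infty S\,(1-p_0)\,dx=\frac2\pi\int_0^\infty\Big(\sqrt{x^{-2}-S^2}-\frac1x+S\Big)dx.$$

This equals $C_1$, because

$$\int_0^\infty\Big(\frac1{1+x}-\frac1x+S\Big)dx=\left[\log\frac{(1+x)\tanh(x/2)}{x}\right]_0^\infty=\log2.\qquad∎$$

**Consequences.** The sequence $E_n-\frac2\pi\log(n+1)$ increases strictly from $0$ to $C_1$. Truncating the sum in (3) after $m$ terms leaves an error of at most $C_1(n+1)^{-2m-2}$. So (3) contains Wilkins's expansion, with $A_{2k}=-c_k$ and $A_{2k-1}=0$ for all $k\ge1$.

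As a check, $p_1=H'(xS)\,x^3S/6$ gives

$$c_1=\frac1{3\pi}\int_0^\infty x\left(\Big(1-\frac{x^2}{\sinh^2x}\Big)^{-1/2}-1\right)dx\approx0.2426,$$

in agreement with the value $A_2=-0.24261274$ reported in [W].

## 4. The two facts for arbitrary differentiable functions

This section is not needed for polynomials. We write $|A|$ for Lebesgue outer measure. An $L$-Lipschitz real function on $A\subset\mathbb R$ has image of outer measure at most $L|A|$.

**A decomposition.** Let $h:U\to\mathbb R^d$ be differentiable on an open set $U\subset\mathbb R$, and let $\varepsilon>0$. For $r\in\mathbb Q^d$ and an open interval $Q\subset U$ with rational endpoints, consider the set of $t\in Q$ such that

$$\|h(s)-h(t)-r(s-t)\|\le\varepsilon|s-t| \tag{7}$$

for all $s\in Q$. This set is relatively closed in $Q$, and $\|h'-r\|\le\varepsilon$ on it. By differentiability, these countably many sets cover $U$.

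Making them disjoint, we partition $U$ into countably many bounded Borel pieces $P$. Each piece has a vector $r$ such that (7) and $\|h'(t)-r\|\le\varepsilon$ hold for all $s,t\in P$.

**Proof of (F1).** Both sides are countably additive in $A$. So we may assume that $A$ is bounded, and that either $h'=0$ on $A$ or $\delta\le|h'|<2\delta$ on $A$ for some $\delta>0$. We consider only pieces that meet $A$.

In the first case, $h$ is $2\varepsilon$-Lipschitz on each $A\cap P$. Hence $|h(A)|\le2\varepsilon|A|$ for every $\varepsilon$, and both sides of (F1) vanish.

In the second case take $\varepsilon<\delta/2$, so that $|r|>\varepsilon$. By (7), $h$ multiplies distances in $A\cap P$ by factors between $|r|-\varepsilon$ and $|r|+\varepsilon$. It is therefore injective there, with measurable image. Both $|h(A\cap P)|$ and $\int_{A\cap P}|h'|$ lie between

$$(|r|-\varepsilon)\,|A\cap P|\quad\text{and}\quad(|r|+\varepsilon)\,|A\cap P|.$$

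By injectivity, the left side of (F1) is $\sum_P|h(A\cap P)|$. So the two sides differ by at most $2\varepsilon|A|$, and $\varepsilon$ is arbitrary. ∎

**Proof of (F2).** At each $t$ some coordinate of $\gamma(t)$ is nonzero. It therefore suffices to exclude common zeros on each open set $\{\gamma_j\ne0\}$. Fix all coordinates of $a$ and $b$ except $a_j$ and $b_j$. A common zero $t$ in this set forces

$$(a_j,b_j)=h(t):=-\frac1{\gamma_j(t)}\sum_{i\ne j}\gamma_i(t)\,(a_i,b_i).$$

By (7), the plane curve $h$ is Lipschitz on each bounded piece $P$. For every $m$, the set $h(P)$ is thus covered by $m$ discs of radius $O(1/m)$, so it has area zero. Hence the whole image of $h$ has area zero, and the Gaussian point $(a_j,b_j)$ almost surely avoids it. ∎

This completes the proof of Theorem 1 in full generality.

## References

[AY] H. Aljubran and M. L. Yattselev, *An asymptotic expansion for the expected number of real zeros of real random polynomials spanned by OPUC*, arXiv:1809.04948.

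[EK] A. Edelman and E. Kostlan, *How many zeros of a random polynomial are real?*, Bull. Amer. Math. Soc. 32 (1995), 1–37. Erratum, ibid. 33 (1996), no. 3.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[GH] D. Geman and J. Horowitz, *Occupation times for smooth stationary processes*, Ann. Probab. 1 (1973), 131–137.

[I] K. Itô, *The expected number of zeros of continuous stationary Gaussian processes*, J. Math. Kyoto Univ. 3 (1964), 207–216.

[K] M. Kac, *On the average number of real roots of a random algebraic equation*, Bull. Amer. Math. Soc. 49 (1943), 314–320.

[LN] P. Lam and O. Nguyen, *On the first non-universal term in random polynomial real zeros*, arXiv:2509.12170.

[N] L. I. Nicolaescu, *Counting zeros of random functions*, Amer. Math. Monthly 130 (2023).

[R] S. O. Rice, *Statistical properties of a sine wave plus random noise*, Bell System Tech. J. 27 (1948), 109–157.

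[S] J. M. Sullivan, *Curves of finite total curvature*, arXiv:math/0606007.

[W] J. E. Wilkins, Jr., *An asymptotic expansion for the expected number of real zeros of a random polynomial*, Proc. Amer. Math. Soc. 103 (1988), 1249–1258.

[Y] N. D. Ylvisaker, *The expected number of zeros of a stationary Gaussian process*, Ann. Math. Statist. 36 (1965), 1043–1046.
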